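# A finite presentation of the ring of multisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multisymmetric functions are the invariants of $S_n$ acting simultaneously on $m$ sets of $n$ variables. Over an arbitrary commutative ring we give an explicit finite presentation of this algebra, with relations of degree at most $2n-2$ in each set of variables. The number $2n-2$ is optimal over every field. The resulting bound $2m(n-1)$ on the total degree is attained over $\mathbb Z$ and in characteristic $p$ when $n$ is a power of $p$. In characteristic zero, for fixed $m$, the largest degree of a minimal relation lies between $mn-o(n)$ and $(m+1)n$.

## Introduction

Fix integers $n,m\ge2$ and a commutative ring $R$. Put $A_R(n,m)=R[x_i(j):1\le i\le m,\ 1\le j\le n]$, and let $S_n$ permute the indices $j$. We study the relations in the ring of multisymmetric functions $A_R(n,m)^{S_n}$.

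For a polynomial $f$ in $y_1,\dots,y_m$ write $f(j)=f(x_1(j),\dots,x_m(j))$. The multidegree $\partial$ gives $y_i$ and $x_i(j)$ the $i$-th unit vector of $\mathbb N^m$, and $|a|=\sum a_i$. Let $\mathcal M^+$ be the set of nonconstant monomials in the $y_i$. For finitely supported $\alpha:\mathcal M^+\to\mathbb N$ define $e_\alpha$ by
$$\sum_\alpha t^\alpha e_\alpha=\prod_{j\ge1}\Bigl(1+\sum_{\mu\in\mathcal M^+}t_\mu\,\mu(j)\Bigr).\tag{0.1}$$
Set $|\alpha|=\sum\alpha(\mu)$ and $\alpha!=\prod\alpha(\mu)!$. If $\alpha$ takes the values $\alpha_1,\dots,\alpha_k$ at $\mu_1,\dots,\mu_k$ and vanishes elsewhere, we also write $e_{(\alpha_1,\dots,\alpha_k)}(\mu_1,\dots,\mu_k)$. Thus $e_k(\mu)$ is an elementary symmetric function of the $\mu(j)$.

The $e_\alpha$ are a $\mathbb Z$-basis of a multigraded ring $\Lambda$. Let $I_n$ be the span of those with $|\alpha|>n$. For $0\ne a\in\mathbb N^m$ put $\varepsilon_a=e_g(y^{a/g})$, where $g=\gcd(a_1,\dots,a_m)$. Vaccarino [12, 2.10, 2.11 and 2.15] proved that the $\varepsilon_a$ are algebraically independent and that
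$$\Lambda=\mathbb Z[\varepsilon_a:a\neq0],\qquad A_R(n,m)^{S_n}\cong R\otimes(\Lambda/I_n),\tag{0.2}$$
the isomorphism being given by $x_i(j)\mapsto0$ for $j>n$.

This presentation has infinitely many generators and relations. To make it finite, set
$$\mathcal D=\{0,1,\dots,2n-2\}^m.\tag{0.3}$$
Call $\alpha$ *special* if its support contains no multiple of $y_1$ other than $y_1$ itself. We regard each $e_\alpha$ as a polynomial in the $\varepsilon_a$. It is computed by (1.2) below and Newton's formulas.

**Presentation.** *Let $R$ be any commutative ring.*

1. *$A_R(n,m)^{S_n}$ is the quotient of $R[\varepsilon_a:0\ne a\in\mathcal D]$ by the ideal generated by the $e_\alpha$ with $\alpha$ special, $|\alpha|>n$ and $\partial(e_\alpha)\in\mathcal D$.*
2. *For any system of generators with multidegrees in $\mathcal D\setminus\{0\}$, the ideal of relations is generated in multidegrees belonging to $\mathcal D$.*

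Part (2) applies to every irredundant multihomogeneous system of generators, such as the one found by Rydh [10].

Let $\beta_R(n,m)$ be the least $d$ such that $A_R(n,m)^{S_n}$ has a presentation, graded by total degree, with relations of degree at most $d$. Over a field this is the largest degree of a minimal relation among minimal generators. The theorem gives
$$\beta_R(n,m)\le 2m(n-1).\tag{0.4}$$
This is the counterpart for relations of Fleischmann's bound $\max(n,m(n-1))$ for generators [6]. Like that bound, it is attained at prime powers.

**Sharpness.** *Let $K$ be a field.*

1. *$A_K(n,m)^{S_n}$ has a minimal relation of multidegree $(2n-2,2,0,\dots,0)$.*
2. *If $K$ has characteristic $p$ and $q$ is a power of $p$ with $q\le n\le2q-2$, there is a minimal relation of multidegree $(2q-2,\dots,2q-2)$. For $n=q$ we have $\beta_K(n,m)=\beta_{\mathbb Z}(n,m)=2m(n-1)$.*
3. *$\beta_{\mathbb Z}(n,m)/(2mn)\to1$ as $n\to\infty$, uniformly in $m$.*

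Over $\mathbb Q$ the total degree can be bounded more closely.

**Characteristic zero.**

1. *If $K$ is a field of characteristic zero and $n\ge3$, then*
$$\beta_K(n,m)\le n+\max_{1\le\ell\le m}\ell(n+1-\ell)\le\min\Bigl((m+1)n,\ n+\tfrac{(n+1)^2}{4}\Bigr).$$
2. *For each $m$ there is a constant $C_m$ such that $\beta_K(n,m)\ge mn-C_m\,n^{1-1/m^2}$ for all $n$ and all fields $K$.*

The closest earlier results are the following. Domokos [3] gave a second infinite presentation over arbitrary rings. Over fields in which $n!$ is invertible he gave a finite one, deducing $\beta_K(n,m)\le n^2-n+2$ from a theorem of Derksen [2]. Feshbach [5] gave a minimal presentation in characteristic two. Over any field, the regularity theorem of Symonds [11], applied with the parameters $e_k(y_i)$, yields $\beta_K(n,m)\le mn(n-1)$. Campbell and Wehlau [1] showed that this is attained for $n=2$ in characteristic two.

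In characteristic zero, Domokos and Puskás [4] proved $\beta_K(n,m)\ge2n$ for $m\ge n$, with equality for $n=2,3$. Our lower bound shows that this equality fails in general, and that no bound $Cn$ holds with $C$ independent of $m$. The exact value of $\beta_{\mathbb Q}(n,m)$ is not determined here.

## 1. Presentation

In this section we work over $\mathbb Z$. A superscript $+$ denotes the part of positive degree. Put
$$Q=I_n/\Lambda^+I_n .$$
For $a\neq 0$ let $\tau:\Lambda_a\to\mathbb Z$ be the coefficient of the variable $\varepsilon_a$. It induces a map $\tau:Q_a\to\mathbb Z$. Our main task is to prove that this map is bijective for $a\notin\mathcal D$.

The next formula is known, and the same numbers underlie [10].

**Lemma 1.1.** *If $\partial(e_\alpha)=a\ne0$ and $g=\gcd(a)$, then*
$$\tau(e_\alpha)=(-1)^{|\alpha|-g}\,g\,\frac{(|\alpha|-1)!}{\alpha!}.$$

*Proof.* With $f=\sum t_\mu\mu$, formula (0.1) reads
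$$\sum_\alpha t^\alpha e_\alpha=\exp\Bigl(\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{j\ge 1} f(j)^k\Bigr).\tag{1.2}$$
So $e_\alpha$ is congruent to $(-1)^{|\alpha|-1}\frac{(|\alpha|-1)!}{\alpha!}e_1(y^a)$ modulo $\mathbb Q\otimes(\Lambda^+)^2$. In particular $\varepsilon_a$ is congruent to $(-1)^{g-1}e_1(y^a)/g$. Comparing the two gives the claim. ∎

Write $x=y_1$ and $z_j=x(j)$. Let $\mathcal W\subset\mathcal M^+$ consist of the monomials not divisible by $x$. Every monomial in the $x_i(j)$ is a monomial in the $z_j$ times a product $w_1(j_1)\cdots w_r(j_r)$, with $w_i\in\mathcal W$ and distinct $j_i$. We call the multiset $\gamma=\{w_1,\dots,w_r\}$ its *type* and $r=|\gamma|$ its *width*.

All monomials of a given $e_\alpha$ have the same type. Let $G_\gamma$ be the span of the $e_\alpha$ of type $\gamma$, and put $J_\gamma=I_n\cap G_\gamma$. Then $\Lambda=\bigoplus G_\gamma$ and $I_n=\bigoplus J_\gamma$.

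For $u\in G_{\gamma'}$ and $v\in G_{\gamma''}$, let $u*v$ be the component of $uv$ of type $\gamma'+\gamma''$. The other components have smaller width. Define $N_\gamma\subset J_\gamma$ by
$$N_\gamma=\sum_{\gamma'+\gamma''=\gamma}J_{\gamma'}*(G_{\gamma''}\cap\Lambda^+).$$
Let $Q^{(r)}$ be the image in $Q$ of $\bigoplus_{|\gamma|\le r}J_\gamma$. We obtain multigraded surjections
$$\bigoplus_{|\gamma|=r}J_\gamma/N_\gamma\longrightarrow Q^{(r)}/Q^{(r-1)}.\tag{1.3}$$

We now describe these groups in terms of the $z_j$ alone. Fix $\gamma=\{w_1,\dots,w_r\}$. Let $D_\gamma\subset\mathbb Z[z_1,\dots,z_r]$ be the ring of invariants of the stabilizer of $(w_1,\dots,w_r)$ in $S_r$. Define $c_j$, with $c_j=0$ for $j<0$, by
$$\sum_jc_jT^j=\prod_{i>r}(1-Tz_i).$$
Taking the coefficient of $w_1(1)\cdots w_r(r)$ identifies the group $G_\gamma$ with the ring $D_\gamma[c_1,c_2,\dots]$. Indeed, $e_\alpha$ becomes an orbit sum in $D_\gamma$ times a monomial symmetric function of length $|\alpha|-r$ in $z_{r+1},z_{r+2},\dots$, and these products form a basis. We make this identification from now on.

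The monomial symmetric functions of length greater than $k$ span the ideal generated by the elementary ones of degree greater than $k$. Hence $J_\gamma$ is the ideal of the ring $G_\gamma$ generated by the $c_j$ with $j>n-r$. For $d\ge0$, the element $(-1)^dc_d$ is the $e_\alpha$ of type $\gamma$ with $\alpha$ special and $\alpha(x)=d$.

If $\gamma=\gamma'+\gamma''$, $u\in G_{\gamma'}$ and $v\in G_{\gamma''}$, then
$$u*v=\sum_Xu^Xv^{\bar X}.\tag{1.4}$$
Here $X$ runs over the subsets of $\{1,\dots,r\}$ with $\{w_i:i\in X\}=\gamma'$ as multisets, $\bar X$ is the complement in $\{1,\dots,r\}$, and $u^X$ is the coefficient of $\prod_{i\in X}w_i(i)$ in $u$. We denote the number of these subsets by $\binom\gamma{\gamma'}$. For the elements $c_j$ of $G_{\gamma'}$ we have
$$\sum_j c_j^XT^j=\prod_{i\ge1,\ i\notin X}(1-Tz_i).$$
Since $e_l(x)$ has empty type, (1.4) gives, for $r\ge1$,
$$e_l(x)J_\gamma\subset N_\gamma\quad(l\ge1),\qquad e_l(x)G_\gamma\subset N_\gamma\quad(l>n).\tag{1.5}$$

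**Proposition 1.6.** *Let $r=|\gamma|\ge1$, and let $\equiv$ denote congruence modulo $N_\gamma$ in the ring $G_\gamma$. Put $\sum\eta_iT^i=(1-T)^{-r}$.*

1. *If $f\in D_\gamma$ is homogeneous of degree $k$ and $j>n-r$, then $fc_j\equiv f(1,\dots,1)\,c_{j+k}$.*
2. *The group $J_\gamma/N_\gamma$ is spanned by the $c_d$ with $d>n-r$. Moreover $c_ic_j\equiv\eta_ic_{i+j}$ for $i\ge0$ and $j>n-r$.*
3. *If $d>2n-r$ and $\gamma=\gamma'+\gamma''$ with both parts nonempty, then $\binom\gamma{\gamma'}c_d\equiv0$.*

*Proof.* (1) Let $\theta:D_\gamma[t]\to J_\gamma$ be the $D_\gamma$-linear map with $\theta(t^l)=c_{n-r+1+l}$. Let $\mathfrak k$ be the kernel of the map $D_\gamma[t]\to\mathbb Z[t]$ given by $z_i\mapsto t$. We claim that $\theta(\mathfrak k)\subset N_\gamma$.

Over $\mathbb Z[t]$, the ideal $\mathfrak k$ is spanned by the orbit sums of nonconstant monomials in $t-z_1,\dots,t-z_r$. Group the monomials of an orbit according to the set $\bar X$ of indices that occur in them. This shows that $\mathfrak k$ is spanned over $\mathbb Z$ by elements
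$$\sum_Xv^{\bar X}\,t^l\prod_{i\in\bar X}(t-z_i),$$
where $\gamma=\gamma'+\gamma''$, $\gamma''\ne\emptyset$, $v\in D_{\gamma''}$, $l\ge0$, and $X$ is as in (1.4). Put $j'=n-|\gamma'|+1+l$. The image of this element under $\theta$ is
$$\sum_Xv^{\bar X}\sum_b(-1)^be_b(z_i:i\in\bar X)\,c_{j'-b}=\sum_Xc_{j'}^Xv^{\bar X}.$$
This is the $*$-product of $c_{j'}\in J_{\gamma'}$ and $v$, so it lies in $N_\gamma$. The claim is proved. Apply it to $(f-f(1,\dots,1)t^k)\,t^{j-(n-r+1)}\in\mathfrak k$.

(2) Let $h_i$ be the complete symmetric polynomial of degree $i$ in $z_1,\dots,z_r$. Then $c_i=\sum_l(-1)^le_l(x)h_{i-l}$, so $G_\gamma=D_\gamma[e_1(x),e_2(x),\dots]$. Both assertions follow from (1.5), part (1), and $h_i(1,\dots,1)=\eta_i$.

(3) For each $X$ we have
$$\prod_{i\notin X}(1-Tz_i)\prod_{i\notin\bar X}(1-Tz_i)=\prod_{i\ge1}(1-Tz_i)\prod_{i>r}(1-Tz_i).$$
Taking the coefficient of $T^d$ and summing over $X$ gives
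$$\sum_{i+j=d}\ \sum_Xc_i^Xc_j^{\bar X}=\binom\gamma{\gamma'}\sum_{l\ge0}(-1)^le_l(x)c_{d-l}.$$
On the left, $i>n-|\gamma'|$ or $j>n-|\gamma''|$, so every inner sum lies in $N_\gamma$. On the right, $d-l>n-r$ or $l>n$, so every term with $l\ge1$ lies in $N_\gamma$ by (1.5). ∎

**Corollary 1.7.** *$Q$ is spanned by the classes of the $e_\alpha$ with $\alpha$ special and $|\alpha|>n$.*

*Proof.* In positive width use (1.3) and 1.6(2). In width zero, $J_\emptyset$ is the ideal of $\mathbb Z[e_1(x),e_2(x),\dots]$ generated by the $e_d(x)$ with $d>n$. ∎

**Corollary 1.8.** *Let $r=|\gamma|\ge2$ and $d\ge2n-1$. Then $c_d\in N_\gamma$, except possibly when $\gamma$ consists of $r$ copies of one monomial, $r$ is a power of a prime $p$, and $r$ divides $d$. In that case $pc_d\in N_\gamma$.*

*Proof.* Since $d>2n-r$, we may use 1.6(3). If $\gamma$ contains two different monomials, let $\gamma'$ consist of all copies of one of them. Then $\binom\gamma{\gamma'}=1$, so $c_d\equiv0$.

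Otherwise the class of $c_d$ is killed by $\gcd\{\binom ri:0<i<r\}$. This number is $p$ if $r$ is a power of a prime $p$, and $1$ if not.

Suppose finally that $r$ is a power of $p$ and $r\nmid d$. Put $i=r\lfloor n/r\rfloor$ and $j=d-i$. Both are nonnegative and exceed $n-r$. Applying 1.6(2) to $c_ic_j=c_jc_i$ gives $(\eta_i-\eta_j)c_d\equiv0$. Modulo $p$ we have $(1-T)^{-r}=(1-T^r)^{-1}$. As $r\mid i$ and $r\nmid j$, the integer $\eta_i-\eta_j$ is prime to $p$. Hence $c_d\equiv0$. ∎

The next statement is an analogue of Lazard's lemma on symmetric 2-cocycles [8], which corresponds to $n=1$.

**Proposition 1.9.** *If $a\notin\mathcal D$, then $\tau:Q_a\to\mathbb Z$ is an isomorphism.*

*Proof.* After permuting the $y_i$ we may assume $d:=a_1\ge2n-1$. Write $y^a=x^dw$ and $g=\gcd(a)$. If $w=1$, then $Q_a$ is spanned by $e_d(x)=\varepsilon_a$, and we are done.

Let $w\ne1$. By (1.3) and 1.6(2), the group $Q_a^{(1)}$ is spanned by the class $\xi$ of $e_{(d,1)}(x,w)$. Lemma 1.1 gives $\tau(\xi)=\pm g$. So $\tau$ maps $\mathbb Z\xi$ isomorphically onto $g\mathbb Z$.

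For $r\ge2$, Corollary 1.8 shows that $Q_a^{(r)}/Q_a^{(r-1)}$ vanishes unless $r$ is a prime power $p^s$ dividing $g$. In that case only the type consisting of $r$ copies of $w^{1/r}$ contributes, and the quotient has order at most $p$. Therefore
$$|Q_a/\mathbb Z\xi|\le\prod_{p^s\mid g,\ s\ge1}p=g.$$

Next we show that $\tau$ is onto. Let $p$ be a prime dividing $g$, and let $q$ be the largest power of $p$ dividing $g$. By Lemma 1.1,
$$\tau\bigl(e_{(d,q)}(x,w^{1/q})\bigr)=\pm\frac gq\binom{d+q-1}d.$$
The binomial coefficient is the coefficient of $T^d$ in $(1-T)^{-q}$. It is $1$ modulo $p$, because $q\mid d$. So $\tau(Q_a)$ contains $g$ and, for each prime $p\mid g$, an integer prime to $p$. Hence $\tau(Q_a)=\mathbb Z$.

The induced map $Q_a/\mathbb Z\xi\to\mathbb Z/g\mathbb Z$ is a surjection from a group of order at most $g$, so it is bijective. Thus $\tau$ is bijective. ∎

**Example 1.10.** Let $n=m=2$, $y=y_2$ and $a=(3,1)$. The group $(I_2)_a$ has as basis the three elements on the right in
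$$\begin{aligned}e_1(x)\,e_{(2,1)}(x,y)&=3e_{(3,1)}(x,y)+e_{(2,1)}(x,xy)+e_{(1,1,1)}(x,x^2,y),\\ e_1(y)\,e_3(x)&=e_{(3,1)}(x,y)+e_{(2,1)}(x,xy).\end{aligned}$$
These two products span $(\Lambda^+I_2)_a$. So $Q_a$ is freely generated by $e_{(3,1)}(x,y)$, on which $\tau=-1$.

**Theorem 1.11 – Presentation.** *Let $R$ be any commutative ring.*

1. *$A_R(n,m)^{S_n}$ is the quotient of $R[\varepsilon_a:0\ne a\in\mathcal D]$ by the ideal generated by the $e_\alpha$ with $\alpha$ special, $|\alpha|>n$ and $\partial(e_\alpha)\in\mathcal D$.*
2. *For any system of generators with multidegrees in $\mathcal D\setminus\{0\}$, the ideal of relations is generated in multidegrees belonging to $\mathcal D$.*

*Proof.* (1) Let $P=\mathbb Z[\varepsilon_a:0\ne a\in\mathcal D]$. The listed $e_\alpha$ lie in $P$, because $\mathcal D$ is closed under decreasing coordinates. Let $J$ be the ideal they generate in $P$.

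For each $a\notin\mathcal D$ choose $\rho_a\in(I_n)_a$ with $\tau(\rho_a)=1$, as Proposition 1.9 allows. Then $\rho_a-\varepsilon_a$ is a polynomial in variables of lower degree. So $\Lambda$ is a polynomial ring over $P$ in the $\rho_a$.

By 1.7 and 1.9, the listed $e_\alpha$ and the $\rho_a$ together span $Q$. By induction on the degree they generate $I_n$. Hence $\Lambda/I_n\cong P/J$. Now tensor with $R$ and use (0.2).

(2) Put $A=A_R(n,m)^{S_n}$. Let $A'$ be the algebra defined by the given generators and all their relations of multidegree in $\mathcal D$. The surjection $A'\to A$ is bijective in these multidegrees. So the images of the $\varepsilon_a$ with $a\in\mathcal D$ lift to $A'$, and the lifts satisfy the relations of (1).

This gives a multigraded algebra section $A\to A'$. It is onto in the multidegrees of $\mathcal D$, and these generate $A'$. Hence $A'\cong A$. ∎

## 2. Sharpness

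We first recall how minimal relations are read off from an arbitrary presentation. Let $A=P/J$, where $P$ is a positively graded or multigraded polynomial ring over a field $K$ and $J\subset P^+$ is homogeneous. Put
$$\operatorname{Rel}=\ker\bigl(J/P^+J\to P^+/(P^+)^2\bigr).\tag{2.1}$$
Choose homogeneous elements $\rho_i\in J$ giving a basis of the image of this map, and complete them to a system of variables of $P$. The remaining variables give a presentation $A=P_0/J_0$ by minimal generators, with $J_0\subset(P_0^+)^2$ and $J=J_0P+(\rho_i)$.

It follows that $\operatorname{Rel}\cong J_0/P_0^+J_0$, the space of minimal relations. Any two presentations by minimal generators are isomorphic, so $\operatorname{Rel}$ depends only on $A$.

For $A=A_K(n,m)^{S_n}$, the presentation (0.2) gives
$$\operatorname{Rel}_a=\ker(\tau:K\otimes Q_a\to K).\tag{2.2}$$
Thus $\beta_K(n,m)$ is the largest $|a|$ with $\operatorname{Rel}_a\ne0$. Also $\beta_{\mathbb Z}(n,m)\ge\beta_K(n,m)$, since a presentation over $\mathbb Z$ gives one over $K$.

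**Proposition 2.3.** *Let $w\in\mathcal W$ and $2k\ge n$. If $f=e_1(x^kw)$ does not belong to $(A^+)^2$, then $\operatorname{Rel}_{2\partial(f)}\ne0$.*

*Proof.* In $A$ put
$$F_d=\sum_{i\ne j}w(i)w(j)\sum_{b=0}^dz_i^bz_j^{d-b},$$
with $F_d=0$ for $d<0$. For $i\ne j$, the quotient of $\prod_{l\le n}(1-Tz_l)$ by $(1-Tz_i)(1-Tz_j)$ is a polynomial of degree $n-2$ in $T$. Also each $z_i$ is a root of $\prod_{l\le n}(T-z_l)$. For $d\ge n$ these two facts give
$$\sum_{l=0}^n(-1)^le_l(x)F_{d-l}=0,\qquad\sum_{l=0}^n(-1)^le_l(x)\,e_1(x^{d-l}w^2)=0 .$$
Consequently
$$\sum_{b=0}^{2k}e_1(x^bw)\,e_1(x^{2k-b}w)=F_{2k}+(2k+1)e_1(x^{2k}w^2)\in\sum_{l=1}^ne_l(x)A^+.$$
So $f^2=\sum u_iv_i$ with multihomogeneous $u_i,v_i\in A^+$ and $\partial(u_i)\ne\partial(f)$.

Choose a minimal multihomogeneous system of generators containing $f$, and let $Y\in P_0$ be the variable corresponding to $f$. Lift $u_i,v_i$ to polynomials $U_i,V_i$ of the same multidegrees. No product $U_iV_i$ contains the monomial $Y^2$. So the relation $Y^2-\sum U_iV_i$ is not in $(P_0^+)^3$, and therefore not in $P_0^+J_0$. ∎

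For $n=2$ in characteristic two, the following theorem recovers the degree found in [1].

**Theorem 2.4 – Sharpness.** *Let $K$ be a field.*

1. *$A_K(n,m)^{S_n}$ has a minimal relation of multidegree $(2n-2,2,0,\dots,0)$.*
2. *If $K$ has characteristic $p$ and $q$ is a power of $p$ with $q\le n\le2q-2$, there is a minimal relation of multidegree $(2q-2,\dots,2q-2)$. For $n=q$ we have $\beta_K(n,m)=\beta_{\mathbb Z}(n,m)=2m(n-1)$.*
3. *$\beta_{\mathbb Z}(n,m)/(2mn)\to1$ as $n\to\infty$, uniformly in $m$.*

*Proof.* Lemma 1.1 gives $\tau(e_1(y^a))=\pm\gcd(a)$. So $e_1(y^a)\notin(A^+)^2$ whenever $\gcd(a)\ne0$ in $K$ and $\tau$ vanishes on $K\otimes(I_n)_a$.

(1) For $a=(n-1,1,0,\dots,0)$ we have $\gcd(a)=1$ and $(I_n)_a=0$. Apply Proposition 2.3 with $k=n-1$.

(2) Let $a=(q-1,\dots,q-1)$, so that $\gcd(a)$ is prime to $p$. The indecomposability of $e_1(y^a)$ is known [6], [10], and can be checked as follows.

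Let $e_\alpha\in(I_n)_a$. All values of $\alpha$ are less than $q$, and some value $\alpha(\nu)$ is prime to $p$. The number $\alpha(\nu)(|\alpha|-1)!/\alpha!$ is a multinomial coefficient whose entries are less than $q$ and have sum $|\alpha|-1\ge q$. Adding these entries in base $p$ requires a carry, so $p$ divides this number by Kummer's theorem. Hence $p\mid\tau(e_\alpha)$.

Now apply Proposition 2.3 with $k=q-1$. For $n=q$, combine the result with (0.4).

(3) Let $q$ be the largest prime not exceeding $n$. By the prime number theorem $q/n\to1$. For large $n$, part (2) and (0.4) give $2m(q-1)\le\beta_{\mathbb Z}(n,m)\le2m(n-1)$. ∎

## 3. Characteristic zero

By (2.2), $\beta_K(n,m)$ depends only on the characteristic of $K$. In this section we tensor $\Lambda$, $I_n$ and $Q$ with $\mathbb Q$, keeping the notation. By Lemma 1.1, $\Lambda$ is then a polynomial ring in the $e_1(\mu)$.

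Put $B=\mathbb Q[y_1,\dots,y_m]$ and $\mathfrak m=B^+$. As in [4], we use the action of $GL_m$ by linear substitutions, which preserves every $I_k$. Set
$$b(n,m)=\max_{1\le\ell\le m}\ell(n+1-\ell).$$

**Lemma 3.1.** *For $n\ge3$, the module $H=I_{n-1}/(\Lambda^+I_{n-1}+I_n)$ vanishes in degrees greater than $b(n,m)$.*

*Proof.* By Corollary 1.7 for $n-1$, the module $H$ is spanned by the $e_\alpha$ with $\alpha$ special and $|\alpha|=n$. Those of degree $d$ in $x$ span a $GL_{m-1}$-module isomorphic to $\operatorname{Sym}^{n-d}(\mathbb Q[y_2,\dots,y_m]^+)$. By Pieri's rule [9, I.5.16], its irreducible constituents have at most $n-d$ rows.

Consider a highest weight vector of $H$ whose weight $\lambda$ has $\ell$ nonzero parts. It has degree $\lambda_1$ in $x$, and it is a highest weight vector of weight $(\lambda_2,\dots,\lambda_m)$ for $GL_{m-1}$. So $\ell-1\le n-\lambda_1$. Hence $|\lambda|\le\ell\lambda_1\le\ell(n+1-\ell)$. ∎

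**Proposition 3.2.** *If $n\ge3$ and $\operatorname{Rel}_a\ne0$, then $|a|\le n+b(n,m)$.*

*Proof.* Adjoin a variable $y_0$, and mark the corresponding objects with a tilde. By (2.1), $\widetilde{\operatorname{Rel}}$ is a polynomial $GL_{m+1}$-module whose part of degree zero in $y_0$ is $\operatorname{Rel}$.

Let $0\ne v\in\operatorname{Rel}_a$ and choose $i$ with $a_i>0$. The polarization operators $E_{ij}=y_i\,\partial/\partial y_j$ satisfy $E_{i0}E_{0i}v=a_iv\ne0$. So the part $L$ of $\widetilde{\operatorname{Rel}}$ that is linear in $y_0$ is nonzero in degree $|a|-1$. Here and below, degrees are counted in $y_1,\dots,y_m$ only.

Taking the coefficient of $y_0(1)$ identifies the part of $\widetilde\Lambda$ linear in $y_0$ with the ring $G=B\otimes\Lambda'$. Here $B$ is embedded by $f\mapsto f(1)$, and $\Lambda'$ is the copy of $\Lambda$ on the indices $j\ge2$. Since $e_1(\mu)=\mu(1)+e_1'(\mu)$, we also have $G=B\otimes\Lambda$. Let $\pi:G\to G/\Lambda^+G=B$ be the projection.

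The parts linear in $y_0$ of $\widetilde I_n$, $\widetilde\Lambda^+\widetilde I_n$ and $(\widetilde\Lambda^+)^2$ are respectively the ideals
$$\mathcal J=B\otimes I'_{n-1},\qquad\Lambda^+\mathcal J+I_nG,\qquad\Lambda^+G$$
of $G$. So $L$ is the kernel of the map of $B$-modules
$$\pi:M=\mathcal J/(\Lambda^+\mathcal J+I_nG)\longrightarrow B .$$
We need three facts about this map.

(i) *The image is $\mathfrak m^n$.* Indeed $\mathcal J$ vanishes in degrees less than $n$. For a linear form $f$, the identity $\sum e'_k(f)T^k=(1+Tf(1))^{-1}\sum e_k(f)T^k$ gives $\pi(e_n'(f))=(-f)^n$. These powers span $B_n$.

(ii) *$\mathfrak m^nL=0$.* For $u,v\in\mathcal J$, both $\pi(u)v$ and $\pi(v)u$ are congruent to $uv$ modulo $\Lambda^+\mathcal J$. So $\pi(u)=0$ implies $\pi(v)u=0$ in $M$. Now use (i).

(iii) *$M/\mathfrak mM\cong H$.* Indeed $\mathcal J/\mathfrak m\mathcal J=I'_{n-1}$, and reduction modulo $\mathfrak mG$ maps $\Lambda$ isomorphically to $\Lambda'$ and $I_n$ to $I_n'$.

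By (i) and (iii) there is an exact sequence
$$\operatorname{Tor}_1^B(\mathfrak m^n,\mathbb Q)\to L/\mathfrak mL\to H.$$
The ideal $\mathfrak m^n$ has linear syzygies, so the first term is concentrated in degree $n+1$. We have $n+1\le2(n-1)\le b(n,m)$. By Lemma 3.1, $L$ is therefore generated in degrees at most $b(n,m)$. By (ii) it vanishes in degrees above $b(n,m)+n-1$. Hence $|a|\le b(n,m)+n$. ∎

For the lower bound we use polynomials $\phi(h)$ in the coefficients of $h=\sum t_\mu\mu\in\mathfrak m$. Give $t_\mu$ *degree* $1$ and *weight* $\deg\mu$. Call $\phi$ *stable* if $\phi(uh)=\phi(h)$ for all $h\in\mathfrak m$ and $u\in1+\mathfrak m$. For instance, $t_{y_1}$ is stable.

**Proposition 3.3.** *Suppose there is a nonzero stable polynomial that is homogeneous of degree $n+1$ and of weight $d>n+1$. Then $\beta_K(n,m)\ge d$ for every field $K$.*

*Proof.* Write the polynomial as $\phi=\sum_{|\alpha|=n+1}\phi_\alpha t^\alpha$. Define a linear form $\hat\phi$ on $I_n$, zero on $I_{n+1}$, by $\hat\phi(e_\alpha)=\phi_\alpha$ for $|\alpha|=n+1$. If we view $I_n/I_{n+1}$ inside $A_{\mathbb Q}(n+1,m)$, then $\hat\phi\bigl(\prod_{j\le n+1}h(j)\bigr)=\phi(h)$.

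For $u=1+\sum s_\mu\mu$, formula (0.1) now gives
$$\phi(h)=\phi(uh)=\sum_{\alpha'}\ \sum_{|\alpha|=n+1}s^{\alpha'}t^\alpha\,\hat\phi(e_{\alpha'}e_\alpha).$$
Comparing coefficients shows that $\hat\phi$ vanishes on $\Lambda^+I_n$. So it is a nonzero form on some $Q_a$ with $|a|=d$.

The element $e_{(a_1,\dots,a_m)}(y_1,\dots,y_m)$ lies in $I_{n+1}$. It is killed by $\hat\phi$, but not by $\tau$, by Lemma 1.1. Thus $\hat\phi$ and $\tau$ are independent, and the abelian group $Q_a$ of Section 1 has rank at least two. By (2.2), $\operatorname{Rel}_a\ne0$ over every field. ∎

**Example 3.4.** Let $h_i$ be the component of degree $i$ of $h$. The resultant $\operatorname{Res}(h_1,\dots,h_m)$ is irreducible and has degree $m!/i$ in $h_i$ [7, Ch. 13]. The unipotent group $(1+\mathfrak m)\bmod\mathfrak m^m$ preserves the ideal $(h_1,\dots,h_m)$, hence the zero set of the resultant. Since this group has no nontrivial characters, the resultant is stable.

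For $m=5$ it has degree $274$ and weight $600$. Therefore
$$\beta_K(273,5)\ge600>2\cdot273.$$

Larger ratios of weight to degree come from determinants of generalized Wronskian type. Put $N(s)=\dim B/\mathfrak m^s=\binom{s+m-1}m$. The implied constants below depend only on $m$.

**Proposition 3.5.** *For every $s\ge1$ there is a nonzero stable polynomial $\phi_s$, homogeneous of degree $N(s)$ and of weight at least $mN(s)\bigl(1-O(s^{-1/m})\bigr)$.*

*Proof.* Put $k=\dim B_s=\binom{s+m-1}{m-1}$. Then $sk=mN(s)$ and $N(s+1)=N(s)+k$.

We first construct $h_*\in\mathfrak m$ such that $B/((h_*)+\mathfrak m^{s+1})$ is spanned by monomials of small degree. For $i<m$ let $q_i$ be the least power of the $i$-th prime with $q_i\ge s^{1/m}$. Then $q=q_1\cdots q_{m-1}$ is $O(s^{1-1/m})$. The algebra
$$\mathcal O=\mathbb Q[v_1,\dots,v_{m-1}]/(v_1-1,\dots,v_{m-1}-1)^{s+1}$$
has dimension $k$. Define a homomorphism $\psi:B\to\mathcal O$ by
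$$\psi(1+y_i)=v_i^{q_i}\quad(i<m),\qquad\psi(1+y_m)=v_1\cdots v_{m-1}.$$
The elements $v_i^{q_i}-1$ generate the maximal ideal of $\mathcal O$. So $\psi$ identifies $\mathcal O$ with $\mathbb Q[y_1,\dots,y_{m-1}]/(y_1,\dots,y_{m-1})^{s+1}$. Hence $\ker\psi=(h_*)+\mathfrak m^{s+1}$ for some $h_*=y_m-f(y_1,\dots,y_{m-1})\in\mathfrak m$.

Since the $v_i$ are units, $\mathcal O$ is spanned by the monomials $\prod v_i^{r_i}$ with all $r_i\ge q$ and $\sum(r_i-q)\le s$. For such a monomial, the Chinese remainder theorem gives $0\le j<q$ with $q_i\mid r_i-j$ for all $i$. Then
$$\prod_{i<m}v_i^{r_i}=\psi\Bigl((1+y_m)^j\prod_{i<m}(1+y_i)^{(r_i-j)/q_i}\Bigr).$$
The polynomial on the right has degree at most $\delta=mq+s^{1-1/m}=O(s^{1-1/m})$. So there is a set $\mathcal B$ of $k$ monomials of degree at most $\delta$ whose images are a basis of $\mathcal O$. These monomials also have degree at most $s$, since their images are nonzero.

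For $h\in\mathfrak m$, multiplication by $h$ gives a linear map
$$B/\mathfrak m^s\longrightarrow B/(\mathfrak m^{s+1}+\mathbb Q\mathcal B)$$
between spaces of dimension $N(s)$. Let $\phi_s(h)$ be its determinant in the monomial bases. The map is onto for $h=h_*$, so $\phi_s\ne0$. Multiplication by $u\in1+\mathfrak m$ is unipotent on $B/\mathfrak m^s$, so $\phi_s$ is stable.

The matrix entry in row $\nu$ and column $\mu$ is $t_{\nu/\mu}$ if $\nu/\mu\in\mathcal M^+$, and zero otherwise. So $\phi_s$ has degree $N(s)$, and its weight is the sum of the row degrees minus the sum of the column degrees. This equals
$$sk-\sum_{\mu\in\mathcal B}\deg\mu\ \ge\ (s-\delta)k=mN(s)(1-\delta/s).\qquad∎$$

**Theorem 3.6 – Characteristic zero.**

1. *If $K$ is a field of characteristic zero and $n\ge3$, then*
$$\beta_K(n,m)\le n+b(n,m)\le\min\Bigl((m+1)n,\ n+\tfrac{(n+1)^2}{4}\Bigr).$$
2. *For each $m$ there is a constant $C_m$ such that $\beta_K(n,m)\ge mn-C_m\,n^{1-1/m^2}$ for all $n$ and all fields $K$.*

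*Proof.* (1) This follows from Proposition 3.2, since $\ell(n+1-\ell)\le\min\bigl(mn,(n+1)^2/4\bigr)$ for $1\le\ell\le m$.

(2) Choose $s$ with $N(s)\le n+1<N(s+1)=N(s)(1+m/s)$. Then $s$ has order of magnitude $n^{1/m}$. By Proposition 3.5, the polynomial $\phi_s\,t_{y_1}^{\,n+1-N(s)}$ is nonzero and stable, of degree $n+1$ and weight at least $mn-O(n^{1-1/m^2})$.

Since $m\ge2$, this weight exceeds $n+1$ for large $n$, and Proposition 3.3 applies. The finitely many remaining values of $n$ are covered by enlarging $C_m$. ∎
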